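\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbf K}
\newcommand{\ee}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[The optimal error of the nonuniform FFT]{The optimal error of the nonuniform fast Fourier transform: non-asymptotic estimates and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonuniform fast Fourier transform interpolates from a grid, oversampled by a factor $\sigma>1$, with a kernel that is $w$ grid points wide. The standard kernels are modelled on the first prolate spheroidal wave function. Their error decays like $e^{-\pi w\sqrt{1-1/\sigma}}$, and this rate has been thought to be optimal. We show that it is not optimal for any $\sigma$,and we determine the smallest possible error up to a factor depending only on $\sigma$. For the usual choice $\sigma=2$, the optimal rate is $\pi^2/4$ instead of $\pi/\sqrt2$.
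As applications, we first find the minimal width needed for a given accuracy, in any dimension and up to an additive constant. We then show that this width grows only logarithmically as $\sigma\to1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how accurate the nonuniform fast Fourier transform (NUFFT) can be. This algorithm evaluates a trigonometric polynomial at arbitrary points. It rescales the coefficients, applies an FFT on an oversampled grid, and interpolates from that grid with a compactly supported kernel. If the grid is $\Z$ and the oversampling factor is $\sigma>1$, its error is governed by
\begin{equation}\label{eq:error}
\eps(\phi,\beta)=\sup_{|k|\leq\pi/\sigma}\ \sup_{x\in\R}\Big|e^{ikx}-\beta(k)\sum_{j\in\Z}\phi(x-j)e^{ikj}\Big|.
\end{equation}
Here the kernel $\phi$ is a bounded measurable function vanishing outside $[-w/2,w/2]$, and the scaling factor $\beta$ is an arbitrary function. We study the min-max quantity
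$$
\ee_w(\sigma)=\inf_{\phi,\beta}\eps(\phi,\beta).
$$

The method, also known as gridding, is a basic tool in radio interferometry \cite{Sch}, in medical imaging \cite{JMNM} and in scientific computing \cite{DR,BMK}. In dimension $d$ the interpolation costs about $w^d$ operations per point, so one wants $w$ as small as possible. The known bounds have the form $e^{-\rho w}$, up to factors of lower order. They come from three families of kernels:

\medskip

\noindent$\bullet$ Truncated Gaussians \cite{DR,St}, with $\rho=\pi(\sigma-1)/(2\sigma-1)$.

\smallskip

\noindent$\bullet$ B-splines \cite{Be,St}, with $\rho=\log(2\sigma-1)$.

\smallskip

\noindent$\bullet$ Kernels that imitate the first prolate spheroidal wave function, such as the Kaiser--Bessel kernel \cite{Fo,PT} and the exponential of semicircle \cite{BMK,Ba}, with $\rho$ equal or arbitrarily close to $\pi\sqrt{1-1/\sigma}$.

\medskip

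The third family is the best of the three unless $\sigma$ is larger than about $10$, while in practice $\sigma\leq2$. Barnett \cite{Ba} observed that the Kaiser--Bessel, exponential of semicircle and prolate kernels all appear to share an optimal exponential rate. Kernels have also been optimized numerically \cite{FS,Ja,YGTN}. To our knowledge, however, no better rate has been proved, and no lower bound valid for all kernels is known. We settle the question of the optimal rate. Below, $P_\nu$ is the Legendre function, and $\K,\K'$ are the complete elliptic integrals of the first kind.

\medskip

\noindent{\bf Theorem.} {\em Let $\sigma>1$, $a=\pi/\sigma$, $\ell=1-1/\sigma$ and
\begin{equation}\label{eq:rho}
\rho(\sigma)=\frac{\pi}{2}\left(\int_0^1\sin(\pi s)\,\frac{P_{-s}(\cos a)}{P_{-s}(-\cos a)}\dd s\right)^{-1},
\qquad \rho_1(\sigma)=\pi\,\frac{\K(\ell)}{\K'(\ell)}.
\end{equation}

--- There is a constant $C(\sigma)$ such that, for every integer $w\geq1$,
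\begin{equation}\label{eq:main1}
\frac{1}{\sqrt{1+e^{2\rho(\sigma)w}}}\leq\ee_w(\sigma)\leq C(\sigma)\,e^{-\rho(\sigma)w}.
\end{equation}

--- For every integer $w\geq3$, an explicit kernel gives
\begin{equation}\label{eq:main2}
\ee_w(\sigma)\leq4\left(\frac{(a/2)^2}{\sin^2(a/2)}-1\right)e^{-\rho_1(\sigma)(w-2)}.
\end{equation}

--- We have $\rho(2)=\pi^2/4$ and, for every $\sigma>1$,
\begin{equation}\label{eq:main3}
\rho(\sigma)\geq\rho_1(\sigma)>\pi\sqrt{1-1/\sigma}.
\end{equation}
}

\medskip

For $\sigma=2$, the three rates in \eqref{eq:main3} are approximately $2.467$, $2.456$ and $2.221$. For $\sigma=5/4$, the last two are approximately $1.653$ and $1.405$. The lower bound in \eqref{eq:main1} also holds when the supremum over $x$ is replaced by a quadratic mean. All results concern exact arithmetic.

\smallskip

Our upper bounds have a formal analogue in the work of Bonami, Jaming and Karoui \cite{BJK}. They bound the eigenvalues of the sinc kernel operator non-asymptotically by inserting explicit trial functions in the min-max principle. To study Remez constants, they take a trigonometric polynomial multiplied by a fixed window. We use trial functions of the same form for the Fourier transform of the kernel, but we take a rational window and let it vary. The trigonometric polynomial then cancels from the error. What remains is Zolotarev's problem of making a rational function large on one set and small on another. The lower bound shows that no other kernel does better, up to a constant factor. It is proved by turning an arbitrary kernel into a periodic subharmonic function.

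Several ingredients are borrowed. Our kernels belong to the class of splines of minimal support introduced in \cite{BTU} and extended to exponentials in \cite{UBD}. The link between Zolotarev's problem and condenser capacity is due to Gonchar \cite{Go}. The quasi-periodic potential behind \eqref{eq:rho} is classical in the electrostatics of arrays of strips \cite{BIS}. Zolotarev functions were used for a different purpose, the inversion of nonuniform Fourier matrices, in \cite{WEB}.

\smallskip

In the last part of the paper we draw two consequences. In any dimension, the minimal width giving accuracy $\eps$ is $\rho(\sigma)^{-1}\log(1/\eps)+O(1)$. As $\sigma\to1$, the coefficient $\rho(\sigma)^{-1}$ grows like $\log\frac1{\sigma-1}$, whereas the prolate rate leads to $(\sigma-1)^{-1/2}$.

\medskip

The plan is as follows. Section 2 fixes the notation, recalls earlier estimates and constructs the harmonic function on which the proofs rest. Section 3 contains the explicit kernel and the lower bound. Section 4 proves the matching upper bound, and Section 5 gives the applications.

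\section{Mathematical Preliminaries}

\subsection{Notation}

We fix $\sigma>1$ and write $\rho,\rho_1,\ee_w$ for $\rho(\sigma),\rho_1(\sigma),\ee_w(\sigma)$. We put $\sinc t=\sin t/t$ and
$$
I_m=2\pi m+[-a,a]\quad(m\in\Z),\qquad D=\C\setminus\bigcup_{m\in\Z}I_m.
$$
The intervals $I_m$ are called bands. The Fourier transform of a kernel is
$$
F(z)=\int_{-w/2}^{w/2}\phi(t)e^{-izt}\dd t,\qquad z\in\C.
$$
The $1$-periodic function $x\mapsto e^{-ikx}\sum_j\phi(x-j)e^{ikj}$ has the Fourier series
\begin{equation}\label{eq:poisson}
\sum_{m\in\Z}F(k+2\pi m)e^{2\pi imx}.
\end{equation}
Let $S(k)=\sum_{m\neq0}|F(k+2\pi m)|^2$. By Parseval's identity, the mean square over $x$ of the error at frequency $k$ equals
$$
|1-\beta(k)F(k)|^2+|\beta(k)|^2S(k).
$$
Its minimum over $\beta(k)$ is $S(k)/(|F(k)|^2+S(k))$, or $1$ if the denominator vanishes. Hence, if the quadratic mean error at $k$ is at most $\eps<1$, then
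\begin{equation}\label{eq:alias}
F(k)\neq0\qquad\text{and}\qquad\sum_{m\neq0}|F(k+2\pi m)|^2\leq\frac{\eps^2}{1-\eps^2}\,|F(k)|^2.
\end{equation}

We use the Legendre function only through the Mehler--Dirichlet formula
\begin{equation}\label{eq:mehler}
P_{-s}(\cos\theta)=\frac1\pi\int_{-\theta}^{\theta}\frac{\cos\big((s-\frac12)t\big)}{\sqrt{2\cos t-2\cos\theta}}\dd t,
\qquad0<\theta<\pi,
\end{equation}
which shows that it is positive for $0<s<1$. We also set
$$
\K(\kappa)=\int_0^{\pi/2}\frac{\mathrm dt}{\sqrt{1-\kappa^2\sin^2t}},\qquad\K'(\kappa)=\K\big(\sqrt{1-\kappa^2}\big),\qquad0<\kappa<1.
$$
The following facts are classical, see \cite{Ak,NIST}. First, $P_{-1/2}(\cos\theta)=\frac2\pi\K(\sin\frac\theta2)$. Next, $\K'(\kappa)=\pi/(2M(1,\kappa))$, where $M$ is the arithmetic-geometric mean. Finally,
\begin{equation}\label{eq:elliptic}
\kappa\leq4\exp\Big(-\frac{\pi\K'(\kappa)}{2\K(\kappa)}\Big),\qquad
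\frac{\K'(\kappa)}{2\K(\kappa)}=\frac{\K}{\K'}\Big(\frac{1-\kappa}{1+\kappa}\Big).
\end{equation}

\subsection{Previous estimates on $\ee_w(\sigma)$}

By \eqref{eq:poisson}, a kernel is good if $F$ is much smaller on the bands $I_m$, $m\neq0$, than on $I_0$. The usual design asks for more, namely that $F$ be small on the whole set $\{|\xi|\geq2\pi-a\}$. In the energy norm, the best kernel for this requirement is the first prolate function, with parameter $c=(2\pi-a)w/2$. The fraction of energy it leaves on that set is $1-\lambda_0(c)\sim4\sqrt{\pi c}\,e^{-2c}$, where $\lambda_0(c)$ is the top eigenvalue of the sinc kernel operator \cite{SP,Fu}. For non-asymptotic estimates of these eigenvalues see \cite{BJK,Ku}, and for a recent extremal property of $\lambda_0(c)$ see \cite{AS}.

The Kaiser--Bessel kernel is an explicit substitute for the prolate function. It gives \cite{Fo,PT}
\begin{equation}\label{eq:KB}
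\ee_w(\sigma)\leq e^{-\pi w\sqrt{1-1/\sigma}+O(\log w)}.
\end{equation}
Within this design, the rate cannot be improved. Indeed, the Phragm\'en--Lindel\"of principle in the plane slit along $\{|\xi|\geq2\pi-a\}$ gives, for every kernel,
$$
|F(a)|\leq e^{\frac w2\sqrt{(2\pi-a)^2-a^2}}\sup_{|\xi|\geq2\pi-a}|F(\xi)|
=e^{\pi w\sqrt{1-1/\sigma}}\sup_{|\xi|\geq2\pi-a}|F(\xi)|.
$$
But \eqref{eq:poisson} only compares values of $F$ at points congruent modulo $2\pi$, and it ignores the gaps between the bands. We will use both of these freedoms.

We will need Zolotarev's classical solution of his third problem, in the following form (see \cite{Ak}, and \cite{BT} for a M\"obius equivalent version). Let $0<\kappa<1$, $n\geq1$, and
\begin{equation}\label{eq:nodes}
s_j=\sn\Big(\frac{2j-1-n}{n}\K(\kappa),\kappa\Big),\qquad
B(\zeta)=\prod_{j=1}^n\frac{\zeta-\sqrt\kappa\,s_j}{1-\sqrt\kappa\,s_j\zeta}.
\end{equation}
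The maximum of $B^2$ on $[-\sqrt\kappa,\sqrt\kappa]$ is the modulus $\kappa_n$ defined by $\K'(\kappa_n)/\K(\kappa_n)=n\K'(\kappa)/\K(\kappa)$. By \eqref{eq:elliptic},
\begin{equation}\label{eq:zolotarev}
\max_{[-\sqrt\kappa,\sqrt\kappa]}B^2\leq4\exp\Big(-\frac{\pi n\K'(\kappa)}{2\K(\kappa)}\Big).
\end{equation}

\subsection{The harmonic measure of one band}

We use standard facts on subharmonic functions, for which we refer to \cite{Ra}. In particular, the maximum principle holds for bounded functions in $D$, with no condition at infinity. Laplacians are taken in the sense of distributions.

\begin{proposition}\label{prop:omega}
There is a unique bounded continuous function $\omega$ on $\C$ that is harmonic in $D$, equal to $1$ on $I_0$, and equal to $0$ on the other bands. It satisfies $\omega(\bar z)=\omega(z)$, and $0<\omega<1$ in $D$. It is superharmonic near $I_0$ and subharmonic off $I_0$, and
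\begin{equation}\label{eq:flux}
-\Delta\omega(I_0)=\frac{2\pi}{\rho}.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness, symmetry and the bounds follow from the maximum principle. The super- and subharmonicity then follow from the mean value inequalities. It remains to construct $\omega$ and to prove \eqref{eq:flux}.

With the principal branch of the square root, the function
$$
R(z)=2\sin\frac z2\,\sqrt{1-\frac{\sin^2(a/2)}{\sin^2(z/2)}}
$$
is holomorphic and zero-free in $D$. It satisfies $R(z)^2=2\cos a-2\cos z$ and $R(z+2\pi)=-R(z)$. It is positive on $(a,2\pi-a)$, and $R(x\pm i0)=\pm i\sqrt{2\cos x-2\cos a}$ on $I_0$. For $0<s<1$, let
$$
h(z)=\frac{e^{i(s-1/2)z}}{R(z)}.
$$
Then $h(z+2\pi)=e^{2\pi is}h(z)$, and $h$ decays exponentially as $|\operatorname{Im}z|\to\infty$. Let $H_+$ and $H_-$ be its primitives in the upper and lower half-planes that vanish at $\pm i\infty$. They are bounded and continuous up to $\R$, because $h$ has only inverse square root singularities. Put
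$$
\Omega(x+iy)=\tfrac12\big(H_+(x+i|y|)+H_-(x-i|y|)\big).
$$
This function is harmonic off $\R$, and $\Omega(z+2\pi)=e^{2\pi is}\Omega(z)$. For $y>0$,
$$
\partial_x\Omega(z)=\tfrac12\big(h(z)+h(\bar z)\big),\qquad\partial_y\Omega(z)=\tfrac i2\big(h(z)-h(\bar z)\big).
$$
Thus $\partial_y\Omega$ vanishes in the gaps, so that $\Omega$ is harmonic in $D$. Also $\partial_x\Omega$ vanishes on the bands, so that $\Omega=Ve^{2\pi ims}$ on $I_m$ for some constant $V$. Integrating across the first gap and using \eqref{eq:mehler}, we find
$$
V(e^{2\pi is}-1)=\int_a^{2\pi-a}h(x)\dd x=e^{i\pi(s-1/2)}\,\pi P_{-s}(-\cos a).
$$
Hence $V=-\pi P_{-s}(-\cos a)/(2\sin\pi s)$. Moreover,
$$
\Delta\Omega(I_0)=2\int_{-a}^a\partial_y\Omega(x+i0)\dd x=2\pi P_{-s}(\cos a).
$$
The function $\Omega_s=\Omega/V$ equals $e^{2\pi ims}$ on $I_m$, so $|\Omega_s|\leq1$ by the maximum principle, and
$$
-\Delta\Omega_s(I_0)=4\sin(\pi s)\,\frac{P_{-s}(\cos a)}{P_{-s}(-\cos a)}.
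$$
By dominated convergence, $\omega=\int_0^1\Omega_s\dd s$ is continuous, is harmonic in $D$, and has the required values on the bands. Let $\chi$ be a test function equal to $1$ near $I_0$ and supported away from the other bands. Then $\Delta\omega(I_0)=\int\omega\,\Delta\chi$, and likewise for $\Omega_s$. Fubini's theorem and \eqref{eq:rho} now give \eqref{eq:flux}.
\end{proof}

\section{Min-max technique and non-asymptotic bounds for the error}

We first bound the min-max from above with trial functions, which leads to \eqref{eq:main2}. We then prove the lower bound. The trial functions are described in the next lemma.

\begin{lemma}\label{lem:trial}
Let $w\geq2$ and $p_1,\dots,p_w\in I_0$. Let $Q$ be a real polynomial of degree at most $w-2$ with no zero in $I_0$, and let $r(z)=Q(z)/\prod_j(z-p_j)$. Then, with the convention $1/r(p_j)=0$,
$$
\ee_w\leq\sup_{k\in I_0}\sum_{m\neq0}\left|\frac{r(k+2\pi m)}{r(k)}\right|.
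$$
\end{lemma}

\begin{proof}
Consider
\begin{equation}\label{eq:trial}
F(z)=Q(z)\prod_{j=1}^w\sinc\frac{z-p_j}{2}=T(z)\,r(z),\qquad T(z)=\prod_{j=1}^w2\sin\frac{z-p_j}{2}.
\end{equation}
This is an entire function of exponential type $w/2$, and it is $O(|x|^{-2})$ on $\R$. By the Paley--Wiener theorem, it is the Fourier transform of a continuous function $\phi$ supported in $[-w/2,w/2]$. It has no zero on $I_0$, because $|k-p_j|<2\pi$ there. Take $\beta=1/F$. The series \eqref{eq:poisson} converges absolutely, so for every $x$ the error at frequency $k$ is at most $\sum_{m\neq0}|F(k+2\pi m)/F(k)|$. Since $T(z+2\pi)=\pm T(z)$, the factor $T$ cancels in each quotient. If $k$ is one of the $p_j$, all the quotients vanish.
\end{proof}

The function $F$ in \eqref{eq:trial} is real on $\R$ and has constant sign on $I_0$. Its even part therefore obeys the same bound, so the kernel may always be taken real and even.

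\begin{theorem}\label{th:explicit}
Let $w\geq3$, $n=w-2$, $\kappa=1/(2\sigma-1)$, and let $s_j$ be given by \eqref{eq:nodes}. Let $\phi$ be the kernel with Fourier transform
\begin{equation}\label{eq:kernel}
F(z)=\sinc^2\frac z2\ \prod_{j=1}^{n}\Big(1-\frac{s_jz}{2\pi-a}\Big)\sinc\frac{z-as_j}{2}.
\end{equation}
Then
$$
\eps(\phi,1/F)\leq4\left(\frac{(a/2)^2}{\sin^2(a/2)}-1\right)e^{-\rho_1(w-2)}.
$$
\end{theorem}

\begin{proof}
Let $b=\sqrt{a(2\pi-a)}$, so that $a/b=b/(2\pi-a)=\sqrt\kappa$. Up to a constant factor, \eqref{eq:kernel} is the trial function \eqref{eq:trial} associated with
$$
r(z)=\frac1{z^2B(z/b)}.
$$
Let $k\in I_0$ and $x=k+2\pi m$ with $m\neq0$. Both $k/b$ and $b/x$ lie in $[-\sqrt\kappa,\sqrt\kappa]$. We have $B(1/\zeta)=1/B(\zeta)$ and $(1-\kappa)/(1+\kappa)=\ell$. Therefore \eqref{eq:zolotarev} and \eqref{eq:elliptic} give
$$
\left|\frac{r(x)}{r(k)}\right|=\frac{k^2}{x^2}\,|B(k/b)B(b/x)|\leq4e^{-\rho_1n}\frac{k^2}{(k+2\pi m)^2}.
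$$
Finally, the sum
$$
\sum_{m\neq0}\frac{k^2}{(k+2\pi m)^2}=\frac{(k/2)^2}{\sin^2(k/2)}-1
$$
increases with $|k|$ on $I_0$. We conclude as in Lemma \ref{lem:trial}.
\end{proof}

We turn to the lower bound, where nothing is assumed about the form of the kernel.

\begin{theorem}\label{th:lower}
Let $\phi$ be a nonzero integrable function supported in $[-w/2,w/2]$, and let $\eta>0$. Assume that
\begin{equation}\label{eq:hyp}
|F(k+2\pi m)|\leq\eta\,|F(k)|\qquad\text{for all }k\in I_0\text{ and }m\neq0.
\end{equation}
Then $\eta\geq e^{-\rho w}$. Consequently $\ee_w\geq(1+e^{2\rho w})^{-1/2}$.
\end{theorem}

\begin{proof}
We may assume that $\eta<1$. Fix $0<A<\log(1/\eta)$ and define
$$
v_m(z)=\log|F(z+2\pi m)|-A\,\omega(z+2\pi m),\qquad v=\sup_{m\in\Z}v_m.
$$
The function $v$ is $2\pi$-periodic and not identically $-\infty$. Since $\omega\geq0$,
\begin{equation}\label{eq:growth}
v(x+iy)\leq\log\|\phi\|_{L^1}+\frac w2|y|.
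\end{equation}
By the Riemann--Lebesgue lemma, $e^{v_m}\to0$ locally uniformly as $|m|\to\infty$. Hence $e^v$ and $\sup_{m\neq0}e^{v_m}$ are continuous.

We claim that $v$ is subharmonic in $\C$. By periodicity, it is enough to check the local mean value inequality at points $z_0\in D\cup I_0$, and we may assume that $v(z_0)>-\infty$.

If $z_0\in D$, then near $z_0$ the function $v$ is the maximum of finitely many $v_m$, each of which is subharmonic there.

If $z_0\in I_0$, then $F(z_0)\neq0$, since otherwise \eqref{eq:hyp} would give $v(z_0)=-\infty$. Using the values of $\omega$ on the bands, we get
$$
\sup_{m\neq0}v_m(z_0)\leq\log|F(z_0)|+\log\eta<\log|F(z_0)|-A=v_0(z_0).
$$
Therefore $v=\log|F|-A\omega$ near $z_0$. This function is subharmonic there by Proposition \ref{prop:omega}, and the claim follows.

The last step also shows that $\Delta v=-A\Delta\omega$ on $I_0$, outside the finitely many zeros of $F$. The measure $\Delta\omega$ has no atoms, because $\omega$ is bounded. So \eqref{eq:flux} gives
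$$
\Delta v(I_0)\geq\frac{2\pi A}{\rho}.
$$
Now consider the mean $M(y)=\frac1{2\pi}\int_{-\pi}^\pi v(x+iy)\dd x$. By periodicity, $2\pi M''$ is the projection on the $y$-axis of the measure $\Delta v$ restricted to one period. Thus $M$ is convex, and its slope jumps by at least $A/\rho$ at $y=0$. By \eqref{eq:growth}, all the slopes of $M$ lie in $[-w/2,w/2]$. It follows that $A\leq\rho w$. Letting $A\to\log(1/\eta)$, we get $\eta\geq e^{-\rho w}$.

Finally, if $\eps(\phi,\beta)\leq\eps<1$, then \eqref{eq:alias} gives \eqref{eq:hyp} with $\eta=\eps/\sqrt{1-\eps^2}$. Hence $\eps\geq(1+e^{2\rho w})^{-1/2}$.
\end{proof}

\begin{corollary}\label{cor:rates}
We have $\rho(2)=\pi^2/4$, and $\rho\geq\rho_1>\pi\sqrt\ell$ for every $\sigma>1$.
\end{corollary}

\begin{proof}
If $\sigma=2$, then $\cos a=0$ and the integral in \eqref{eq:rho} equals $2/\pi$. Letting $w\to\infty$ in Theorems \ref{th:explicit} and \ref{th:lower} gives $\rho\geq\rho_1$. Moreover $\K(\ell)>\pi/2$, and $\K'(\ell)<\pi/(2\sqrt\ell)$ because the arithmetic-geometric mean exceeds the geometric mean.
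\end{proof}

\begin{remark}
In floating point arithmetic, the division by $F$ amplifies rounding errors, so the range of $F$ on $I_0$ matters. For $\sigma=2$, the kernel \eqref{eq:kernel} satisfies
$$
\max_{I_0}F\leq e^{w/4}\min_{I_0}F.
$$
Indeed, the nodes $s_j$ are symmetric, so $\log F$ is even and concave on $I_0$. The logarithm of each of the $w$ sinc factors has second derivative at least $-\frac14(1-4/\pi^2)$ on $I_0$. The linear factors come in pairs, each with product at least $8/9$. Hence $\log\big(F(0)/F(a)\big)\leq w\big(\frac{\pi^2-4}{32}+\frac12\log\frac98\big)<w/4$. We make no such claim for $\sigma$ close to $1$.
\end{remark}

\section{The optimal kernels: exact order of decay of the error}

In this section we show that the lower bound is attained up to a constant factor. The letter $C$ denotes constants that depend only on $\sigma$.

\begin{theorem}\label{th:upper}
For every integer $w\geq1$, we have $\ee_w\leq Ce^{-\rho w}$.
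\end{theorem}

\begin{remark}
Lemma \ref{lem:trial} and Gonchar's theorem \cite{Go} would give $e^{-\rho w+o(w)}$. To remove the $o(w)$, we discretize $\Delta\omega$ band by band, in the manner usual in weighted approximation \cite{To}. The resulting constant is large, and we have not tried to optimize it.
\end{remark}

The proof needs two lemmas. The first one describes the measure $\Delta\omega$.

\begin{lemma}\label{lem:measure}
There are probability measures $\tau_m$ on $I_m$, and numbers $c_m>0$ with $\sum_{m\neq0}c_m=1$, such that the following holds.

--- For $k\in I_0$ and $x\in I_m$, $m\neq0$, the function $g(t)=\log\left|\frac{x-t}{k-t}\right|$ satisfies
\begin{equation}\label{eq:potential}
\sum_{j\neq0}c_j\int g\dd\tau_j-\int g\dd\tau_0=-\rho.
\end{equation}

--- Each $\tau_m$ is the image of a measure $f_m(\theta)\dd\theta/\pi$ on $[0,\pi]$ under $\theta\mapsto2\pi m+a\cos\theta$. The function $f_m$ is smooth, even and $2\pi$-periodic, and
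\begin{equation}\label{eq:density}
L^{-1}\leq f_m\leq L,\qquad|f_m'|\leq L,
\end{equation}
where $L$ depends only on $\sigma$.
\end{lemma}

\begin{proof}
Fix $m$, and let $u=\omega$ if $m\neq0$ and $u=1-\omega$ if $m=0$. Define $R_0>1$ by $\frac a2(R_0+R_0^{-1})=2\pi-a$. The function
$$
\tilde u(\zeta)=u\Big(2\pi m+\frac a2(\zeta+\zeta^{-1})\Big)
$$
is positive and harmonic for $1<|\zeta|<R_0$, and it vanishes on the unit circle. By odd reflection it extends harmonically to $R_0^{-1}<|\zeta|<R_0$. Put $M=\tilde u(\sqrt{R_0})$. Harnack's inequality on the circle $|\zeta|=\sqrt{R_0}$ and the maximum principle give
$$
C^{-1}M\log|\zeta|\leq\tilde u(\zeta)\leq CM\log|\zeta|,\qquad1\leq|\zeta|\leq\sqrt{R_0}.
$$
So the normal derivative of $\tilde u$ on the unit circle lies between $C^{-1}M$ and $CM$. By interior estimates for the extended function, its angular derivative is at most $CM$ in absolute value. The measure $\Delta u$ on $I_m$ is the image of twice this normal derivative times $\mathrm d\theta$ on $[0,\pi]$. Normalizing it, we obtain $\tau_m$ and \eqref{eq:density}. By \eqref{eq:flux}, there are $c_m>0$ such that
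$$
\Delta\omega=\frac{2\pi}{\rho}\Big(\sum_{m\neq0}c_m\tau_m-\tau_0\Big).
$$

Next, use the variable $\xi=1/(z-\pi)$, in which the bands form a bounded set. As a function of $\xi$, $\omega$ is bounded, harmonic near infinity, and subharmonic in a punctured neighbourhood of $0$. Being bounded, it extends subharmonically to $0$, and its Laplacian has no atom there. This Laplacian is thus a finite, compactly supported measure. The Riesz decomposition and Liouville's theorem show that its total mass is zero, and that $\omega$ equals its logarithmic potential up to a constant. In particular $\sum_{m\neq0}c_m=1$. Returning to the variable $z$ and using again that the total mass is zero, we get
$$
\omega(x)-\omega(k)=\frac1{2\pi}\int g\dd(\Delta\omega).
$$
The left-hand side equals $-1$, which proves \eqref{eq:potential}.
\end{proof}

For $N\geq0$, let $\Lambda_{m,N}$ be the sum of the Dirac masses at the $N$ points where the distribution function of $\tau_m$ equals $(j-\frac12)/N$, $1\leq j\leq N$. The measure $\Lambda_{m,N}-N\tau_m$ has total mass zero, and its distribution function is bounded by $1/2$ in absolute value.

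\begin{lemma}\label{lem:nodes}
For all $m\in\Z$, $N\geq0$ and $x\in I_m$,
$$
\int\log|x-t|\dd(\Lambda_{m,N}-N\tau_m)(t)\leq C.
$$
\end{lemma}

\begin{proof}
We may assume that $N\geq1$. Let $\psi(\theta)=\int_0^\theta f_m$. This is an odd diffeomorphism of $\R$ with $\psi(\theta+2\pi)=\psi(\theta)+2\pi$. Write $x=2\pi m+a\cos\theta$ and $t=2\pi m+a\cos\vartheta$. Then
\begin{equation}\label{eq:split}
\log|x-t|=\log a+\log|\cos\psi(\theta)-\cos\psi(\vartheta)|+H(\theta,\vartheta)+H(\theta,-\vartheta),
\end{equation}
where
$$
H(\theta,\vartheta)=\log\left|\frac{\sin\frac{\theta-\vartheta}{2}}{\sin\frac{\psi(\theta)-\psi(\vartheta)}{2}}\right|.
$$
The constant term contributes nothing to the integral.

The map $t\mapsto\cos\psi(\vartheta)$ sends $\tau_m$ to the arcsine law on $[-1,1]$, whose logarithmic potential equals $-\log2$ on that interval. It sends the atoms of $\Lambda_{m,N}$ to the zeros of the Chebyshev polynomial $T_N$. The second term of \eqref{eq:split} therefore contributes
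$$
\log\big|2^{1-N}T_N(\cos\psi(\theta))\big|+N\log2\leq\log2.
$$

The function $H$ is continuous and $2\pi$-periodic in $\vartheta$. For $0<|\theta-\vartheta|\leq\pi$, put $\delta=\psi(\theta)-\psi(\vartheta)$. By \eqref{eq:density}, we have $|\theta-\vartheta|/L\leq|\delta|\leq2\pi-\pi/L$ and $|\delta-f_m(\vartheta)(\theta-\vartheta)|\leq L|\theta-\vartheta|^2$. Hence
$$
\partial_\vartheta H=\frac{f_m(\vartheta)}{2}\cot\frac\delta2-\frac12\cot\frac{\theta-\vartheta}{2}
=\frac{f_m(\vartheta)}{\delta}-\frac1{\theta-\vartheta}+O(1)=O(1),
$$
with constants depending only on $L$. So the last two terms of \eqref{eq:split} have total variation at most $C$ as functions of $t$. After an integration by parts, they contribute at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Since $\ee_w\leq1$, we may assume that $n=w-42\geq1$.

We first round the masses. Put $c_0=0$, and let $N_m=\lfloor\frac12+n\sum_{j\leq m}c_j\rfloor$ and $n_m=N_m-N_{m-1}$. The $n_m$ are nonnegative integers with sum $n$, and $n_0=0$. The sum of $n_m-nc_m$ over any set of consecutive indices is at most $1$ in absolute value. Define
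$$
\lambda=\sum_{j\neq0}\big(\Lambda_{j,n_j}-nc_j\tau_j\big),\qquad\lambda_0=\Lambda_{0,n}-n\tau_0.
$$
An interval either lies inside one band, or consists of a run of whole bands and gaps together with at most two end segments of bands. Each end segment has $\lambda$-measure at most $3/2$ in absolute value. Thus $|\lambda(J)|\leq4$ and $|\lambda_0(J)|\leq1$ for every interval $J$. If $G$ is a bounded monotone function on an interval $J$, its upper and lower level sets are intervals, so that
\begin{equation}\label{eq:monotone}
\Big|\int_JG\dd\lambda\Big|\leq8\sup_J|G|,\qquad\Big|\int_JG\dd\lambda_0\Big|\leq8\sup_J|G|.
\end{equation}

Let $r_0$ be a real rational function of degree $n$ whose zeros are the atoms of the $\Lambda_{j,n_j}$, $j\neq0$, and whose poles are the atoms of $\Lambda_{0,n}$. Fix $m\neq0$, $x\in I_m$ and $k\in I_0$, with $x$ not a zero and $k$ not a pole. By \eqref{eq:potential},
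$$
\log\left|\frac{r_0(x)}{r_0(k)}\right|+n\rho=\int_{\R\setminus I_m}g\dd\lambda+\int_{I_m}g\dd\lambda-\int_{I_0}g\dd\lambda_0.
$$
We bound the three terms from above.

\smallskip

The points of $\R$ at distance at least $2\pi-2a$ from $I_0\cup I_m$ form at most three intervals, which contain all the other bands. On each of them, $g$ is monotone and $|g|\leq C+\log|m|$. By \eqref{eq:monotone}, the first term is at most $C+24\log|m|$.

For the second term, we write
\begin{multline*}
\int_{I_m}g\dd\lambda=\int\log|x-t|\dd(\Lambda_{m,n_m}-n_m\tau_m)\\
+(n_m-nc_m)\int\log|x-t|\dd\tau_m-\int_{I_m}\log|k-t|\dd\lambda.
\end{multline*}
The first integral is at most $C$ by Lemma \ref{lem:nodes}. The second is bounded by \eqref{eq:density}, and $|n_m-nc_m|\leq1$. The third is at most $C+8\log|m|$ in absolute value by \eqref{eq:monotone}.

In the same way, Lemma \ref{lem:nodes} and \eqref{eq:monotone} give
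$$
-\int_{I_0}g\dd\lambda_0=\int\log|k-t|\dd\lambda_0-\int\log|x-t|\dd\lambda_0\leq C+8\log|m|.
$$

\smallskip

Altogether,
$$
\left|\frac{r_0(x)}{r_0(k)}\right|\leq C\,|m|^{40}e^{-n\rho},
$$
and this also holds when $x$ is a zero or $k$ is a pole. We apply Lemma \ref{lem:trial} to $r(z)=r_0(z)/z^{42}$, which has $w$ poles, all in $I_0$. For $k\in I_0$ we have $|k|\leq|k+2\pi m|/|m|$. Therefore
$$
\ee_w\leq Ce^{-n\rho}\sum_{m\neq0}\frac1{m^2}\leq Ce^{-\rho w}.\qedhere
$$
\end{proof}

Theorems \ref{th:explicit}, \ref{th:lower} and \ref{th:upper}, together with Corollary \ref{cor:rates}, prove the theorem stated in the introduction.

\section{Applications}

We give two applications. The first concerns the transform as it is used in practice, with finitely many modes and in any dimension. The second concerns oversampling factors close to $1$.

\subsection{The minimal width of a kernel in any dimension}

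On a grid with $n$ points in each of $d$ directions, the NUFFT evaluates
$$
f(x)=\sum_{k\in\Gamma_n^d}\gamma_ke^{ik\cdot x},\qquad\Gamma_n=\frac{2\pi}{n}\Z\cap[-a,a].
$$
Let $\ee^{(d)}_{w,n}$ be the smallest uniform error that it can guarantee when $\sum|\gamma_k|\leq1$, that is,
$$
\ee^{(d)}_{w,n}=\inf_{\phi,\beta}\ \max_{k\in\Gamma_n^d}\ \sup_{x\in\R^d}\Big|e^{ik\cdot x}-\beta(k)\sum_{j\in\Z^d}\phi(x-j)e^{ik\cdot j}\Big|.
$$
The kernel is supported in $[-w/2,w/2]^d$. It may depend on $n$, and it need not be a tensor product. The adjoint transform, from nonuniform points to modes, has the same error from $\ell^1$ to $\ell^\infty$.

\begin{proposition}\label{prop:finite}
For all $d,w\geq1$,
$$
\frac1{\sqrt{1+e^{2\rho w}}}\leq\liminf_{n\to\infty}\ee^{(d)}_{w,n}\leq\sup_n\ee^{(d)}_{w,n}\leq\big(1+C(\sigma)e^{-\rho w}\big)^d-1.
$$
\end{proposition}

\begin{proof}
The upper bound follows from Theorem \ref{th:upper} by taking tensor products. For the lower bound, restrict to $k=(k_1,0,\dots,0)$ and average the error over $x_2,\dots,x_d\in[0,1]$. This gives a one-dimensional scheme with kernel $\int\phi(x_1,x')\dd x'$. So we may assume that $d=1$.

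Suppose that kernels $\phi_n$ achieve an error at most $\eps<1$ along a sequence $n\to\infty$. Normalize them by $\|\phi_n\|_{L^2}=1$. The function
$$
U_n(k)=\sum_{m\in\Z}|F_n(k+2\pi m)|^2=\int_0^1\Big|\sum_j\phi_n(x-j)e^{ikj}\Big|^2\dd x
$$
is a nonnegative trigonometric polynomial of degree at most $w$ and of mean $1$. By \eqref{eq:alias}, $(1-\eps^2)U_n\leq|F_n|^2$ on $\Gamma_n$. Along a subsequence, $\phi_n$ converges weakly in $L^2$ to some $\phi$, so that $F_n\to F$ locally uniformly, and $U_n$ converges uniformly to a trigonometric polynomial $U$ of mean $1$. Then $(1-\eps^2)U\leq|F|^2$ on $I_0$, and in particular $\phi\neq0$. By Fatou's lemma, $\sum_m|F(k+2\pi m)|^2\leq U(k)$. Hence \eqref{eq:hyp} holds with $\eta=\eps/\sqrt{1-\eps^2}$, and Theorem \ref{th:lower} applies.
\end{proof}

It follows that the smallest width giving an accuracy $\eps\leq1/2$ on grids of all sizes is
$$
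w=\frac{\log(1/\eps)}{\rho(\sigma)}+O(1),
$$
where the implied constant depends only on $\sigma$ and $d$. For $\sigma=2$ and $\eps\to0$, this is $2\sqrt2/\pi\approx0.90$ times the width given by \eqref{eq:KB}. In dimension three, the number of grid values used per point is asymptotically reduced by about $27\%$.

\subsection{Small oversampling factors}

The FFT grid has $\sigma^d$ times as many points as there are modes, so a small $\sigma$ saves memory. The estimate \eqref{eq:KB} then calls for a width of order $(\sigma-1)^{-1/2}\log(1/\eps)$. The true dependence on $\sigma$ is much milder.

\begin{proposition}
For all $\sigma>1$ and $0<\eps<1$, the kernel \eqref{eq:kernel} reaches the accuracy $\eps$ with a width
\begin{equation}\label{eq:width}
w\leq3+\frac2{\pi^2}\,\log\frac{4\sigma}{\sigma-1}\,\log\frac6\eps.
\end{equation}
The constant $2/\pi^2$ is optimal, since
\begin{equation}\label{eq:asymptotic}
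\rho(\sigma)\sim\frac{\pi^2}{2\log\frac1{\sigma-1}}\qquad\text{as }\sigma\to1.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality in \eqref{eq:elliptic}, applied to $\ell$, gives $\rho_1\geq\pi^2/(2\log(4/\ell))$. The prefactor in Theorem \ref{th:explicit} is at most $\pi^2-4<6$. Taking $w=2+\lceil\rho_1^{-1}\log(6/\eps)\rceil$ proves \eqref{eq:width}.

For $|t|\leq\pi$ and $0<s<1$, we have $\sin\pi s\leq\cos\big((s-\frac12)t\big)\leq1$. By \eqref{eq:mehler},
$$
\frac{P_{-s}(\cos a)}{P_{-s}(-\cos a)}\geq\sin(\pi s)\,\frac{P_{-1/2}(\cos a)}{P_{-1/2}(-\cos a)}=\sin(\pi s)\,\frac{\K'}{\K}\Big(\cos\frac a2\Big).
$$
Since $\cos\frac a2=\sin\frac{\pi\ell}{2}$, formula \eqref{eq:rho} and Corollary \ref{cor:rates} give
$$
\pi\,\frac{\K}{\K'}(\ell)\leq\rho(\sigma)\leq\pi\,\frac{\K}{\K'}\Big(\sin\frac{\pi\ell}{2}\Big).
$$
As $\kappa\to0$, we have $\K(\kappa)\to\pi/2$ and $\K'(\kappa)\sim\log(1/\kappa)$. This proves \eqref{eq:asymptotic}.
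\end{proof}

The estimate \eqref{eq:main1} leaves only a bounded factor undetermined. We do not know whether $e^{\rho(\sigma)w}\ee_w(\sigma)$ has a limit as $w\to\infty$.

\end{document}
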